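# Convergence of the positivity bootstrap for Yang-Mills matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the positivity bootstrap for the planar bosonic $D$-matrix Yang-Mills integral converges exponentially fast when $D$ is large. At any length cutoff $L_{\max}\ge 8$, the allowed values of $\langle\operatorname{tr}XX\rangle$ and $\langle\operatorname{tr}XXXX\rangle$ lie in an island of relative size at most $(C/D)^{\lfloor L_{\max}/6\rfloor}$, with $C$ independent of both $D$ and $L_{\max}$. We also prove that the planar $1/D$ expansion has a nonzero radius of convergence, and that the islands shrink to its sum. Each order of the expansion is thus fixed at a finite cutoff.

## 1 Introduction

Large $N$ matrix models are candidates for a nonperturbative definition of quantum gravity, the best known being the BFSS quantum mechanics [1] and the IKKT integral [2]. Without fermions, the latter becomes the bosonic Yang-Mills matrix integral, which can be studied for any number $D$ of matrices. Despite its flat directions, it converges for $D\ge3$ and large $N$ [3,4]. Two systematic approaches to its planar limit concern us here.

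1. The large $D$ expansion was developed by Hotta, Nishimura and Tsuchiya [5]. Building on a truncation of Schwartz, Su recently reached relative order $D^{-4}$, using an ansatz for the free cumulants [6]. These calculations do not bound the remainder.
2. The positivity bootstrap [7,8] was applied to this model by Li and Su [9]. They computed islands numerically for $3\le D\le10$ with $L_{\max}\le12$, and for much larger $D$ with $L_{\max}\le10$. The latter islands determine the leading large $D$ term but leave a finite range for the next coefficient. Li and Su conjectured that higher cutoffs determine the higher orders.

Convergence of the bootstrap is not automatic, since the truncated constraints might admit eigenvalues far out along the flat directions. In the planar BFSS model, such solutions keep the allowed region unbounded at every finite level [10]. The perturbative uniqueness theorem for loop equations [11] assumes a small coupling and bounds on moments of all lengths, and neither is available here.

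We prove the conjecture of [9] with a rate that is uniform in the cutoff.

**Theorem.** *There are absolute constants $C,D_0$ and power series with rational coefficients,*
$$f_2(\epsilon)=1+\tfrac76\epsilon+\dots,\qquad f_4(\epsilon)=1+\tfrac52\epsilon+\dots,$$
*convergent for $|\epsilon|\le1/D_0$, with the following property. For all $D\ge D_0$ and all even $L_{\max}\ge8$, every point of the allowed region satisfies*
$$\left|\sqrt{2D}\,\langle\operatorname{tr}XX\rangle-f_2(1/D)\right|+\left|D\langle\operatorname{tr}XXXX\rangle-f_4(1/D)\right|\le\left(\frac CD\right)^{\lfloor L_{\max}/6\rfloor}.\tag{1.1}$$
*For $L_{\max}\ge12$, every singlet moment of the matrices $(2D)^{1/4}X_\mu$ of length at most $2\lfloor L_{\max}/6\rfloor$ obeys the same bound, with its own convergent series.*

In particular, $L_{\max}=12$ fixes the coefficients $7/6$ and $5/2$, and $L_{\max}=6k+6$ fixes all coefficients through $D^{-k}$.

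The theorem concerns the finite system of constraints defined in section 2.1. As in [9], the physical moments satisfy this system provided that the planar limit exists, factorizes and preserves the symmetries. The series are then the large $D$ expansions of these moments. We have not computed $D_0$, and we do not improve the numerical intervals for $D\le10$.

Section 2 rewrites the loop equations. Section 3 uses two sums of squares to exclude the flat directions. Section 4 constructs the convergent expansion and completes the proof, and section 5 lists some open questions. Appendix A proves a Hölder inequality for truncated moments.

## 2 Preliminaries

The action is $S=-\frac N4\sum_{\mu,\nu}\operatorname{Tr}[X_\mu,X_\nu]^2$, with $X_\mu$ traceless and Hermitian. We set
$$\epsilon=1/D,\qquad L=L_{\max},\qquad x_\mu=(2D)^{1/4}X_\mu,\qquad \tau=\langle\operatorname{tr}\,\cdot\,\rangle,\qquad \operatorname{tr}=\operatorname{Tr}/N.$$
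From now on, **a repeated Greek index is averaged**: $a_\mu b_\mu=\epsilon\sum_\mu a_\mu b_\mu$. A star reverses words.

The symbols $C$ and $O(\cdot)$ involve only absolute constants, and $D$ is assumed to exceed an absolute constant. We write $\bar k$ for $k$ rounded up to an even integer, and we often use
$$\sum_{k_1+k_2=k}(k_1+1)^{-2}(k_2+1)^{-2}\le C(k+1)^{-2}.\tag{2.1}$$

### 2.1 Loop equations

Define
$$\rho=x_\mu x_\mu,\qquad u=\rho-1,\qquad Ka=x_\sigma ax_\sigma-\tfrac12\{u,a\},\qquad \mathcal La=a-Ka=\tfrac12[x_\sigma,[x_\sigma,a]],$$
$$j_\mu=\mathcal Lx_\mu,\qquad e_\mu=Kx_\mu=x_\mu-j_\mu,\qquad E=e_\mu e_\mu .$$
Let $\partial_\mu$ send a word to the sum of $a\otimes b$ over its factorizations $ax_\mu b$. The planar loop equations are
$$\tau(j_\mu a)=(\tau\otimes\tau)(\partial_\mu a),\qquad \deg a\le L-3.\tag{2.2}$$
In a Gaussian model $j_\mu$ would equal $x_\mu$, so $e_\mu$ measures the interaction.

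The **allowed region** consists of the real linear functionals $\tau$ on polynomials of degree at most $L$ such that:

- $\tau(1)=1$, and $\tau$ is cyclic and invariant under reversal and $\mathrm O(D)$;
- equation (2.2) holds;
- $\tau(aa^*)\ge0$ whenever $\deg a\le L/2$.

These are the constraints of [9]. We fix an allowed $\tau$ and write
$$m=\tau(\rho),\qquad r=\tau(\rho^2),\qquad u_k=\tau(u^k).$$

Put $\chi=x_\mu x_\nu x_\mu x_\nu$ and $F_{\mu\nu}=[x_\mu,x_\nu]$. Expanding the definitions gives the polynomial identities
$$x_\mu\rho x_\mu=\rho^2-\mathcal Lu,\qquad \chi=\rho^2-\tfrac12\mathcal Lu-j_\mu x_\mu,\qquad F_{\mu\nu}F_{\mu\nu}^*=\{j_\mu,x_\mu\}-\mathcal Lu.\tag{2.3}$$
Hence $\tau(\chi)=r-1$, and the singlet decomposition at lengths 2 and 4 gives
$$\sqrt{2D}\,\langle\operatorname{tr}XX\rangle=m,\qquad D\langle\operatorname{tr}XXXX\rangle=\frac{3r-1}{2+4\epsilon}.\tag{2.4}$$

### 2.2 Diagrams and contractions

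We treat $x_\mu,e_\mu,u$ as *letters*, each of degree at most three. A *diagram* is a product of traces of words in these letters, in which each index occurs exactly twice. Letters sharing an index are *partners*, and they may lie in different traces. A trace with an odd number of indexed letters vanishes, and we discard such diagrams.

If a letter $j_\mu$ is also present, (2.2) removes it by *contracting* it with each other letter of its trace, which splits in two. The required derivatives are
$$\partial_\mu x_\nu=\delta_{\mu\nu}1\otimes1,\qquad \partial_\mu u=\epsilon(x_\mu\otimes1+1\otimes x_\mu),$$
$$\partial_\mu e_\nu=\delta_{\mu\nu}\hat K+\epsilon\left[1\otimes(x_\nu x_\mu-\tfrac12x_\mu x_\nu)+(x_\mu x_\nu-\tfrac12x_\nu x_\mu)\otimes1-\tfrac12x_\mu\otimes x_\nu-\tfrac12x_\nu\otimes x_\mu\right],$$
where $\hat K=x_\sigma\otimes x_\sigma-\frac12u\otimes1-\frac12\,1\otimes u$. A Kronecker delta between two different averaged indices merges them and produces a factor $\epsilon$. There are therefore two kinds of terms.

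- In a **leading contraction**, $j_\mu$ meets its partner $x_\mu$, $e_\mu$ or $j_\mu$, and replaces it by $1\otimes1$, $\hat K$ or $1\otimes1-\hat K$, respectively.
- All other terms carry a factor $\epsilon$ and are called **$\epsilon$-terms**. The contracted letter disappears if it is $x$, becomes one $x$ if it is $u$, and becomes one $u$ or two $x$'s if it is $e$.

For example, the identity $E=\rho-j_\mu x_\mu-e_\mu j_\mu$ gives, for a word $V$,
$$\tau(EV)=\tfrac32\tau(uV)+\tfrac12u_1\tau(V)+\epsilon\text{-terms},\qquad \tau(E)=2u_1-\epsilon m.\tag{2.5}$$

## 3 Positivity bounds

We first show that $\rho$ is concentrated near 1. The mechanism goes back to a perturbative argument in [5]: widely separated eigenvalues would give the commutators a larger expectation value than the loop equations permit. We turn this into a sum of squares, weighted by powers of $u$.

### 3.1 Radial inequalities

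For commuting variables $s,t$, define the symmetric functional $\varphi(s^kt^l)=\tau(u^kx_\mu u^lx_\mu)$. Given $p=\sum p_{kl}s^kt^l$, let $v_\mu=\sum p_{kl}u^kx_\mu u^l$. Within the cutoff,
$$\varphi(p^2)=\tau(v_\mu v_\mu^*)\ge0,\qquad \varphi((1+s)p^2)=\tau(\rho v_\mu v_\mu^*)\ge0.$$
For a polynomial $g$ we have
$$\tau(g(u)\mathcal Lu)=\tfrac12\varphi\big((g(s)-g(t))(s-t)\big)=\tfrac12\int_0^1\varphi\big((s-t)^2g'(\alpha s+(1-\alpha)t)\big)\,d\alpha.\tag{3.1}$$
This is nonnegative if $g'=u^{2q}(c_0+c_1\rho)$ with $c_0,c_1\ge0$. Writing $\mathcal E_k=\tau(u^k\mathcal Lu)$, we obtain
$$\mathcal E_{2q+1}\ge\tfrac12\varphi\big(s^{2q}(s-t)^2\big)\ge0,\qquad \mathcal E_{2q+2}\ge-\frac{2q+2}{2q+1}\,\mathcal E_{2q+1}.\tag{3.2}$$
The first inequality uses
$$\sum_{k+l=2q}s^kt^l=\tfrac12(s^{2q}+t^{2q})+\tfrac12(s+t)^2\sum_{k+l=q-1}s^{2k}t^{2l}.$$

For an upper bound, note that $\mathcal E_k=u_{k+1}+u_{k+2}-\varphi(s^kt)$. For even $k$ we have $\varphi(s^kt)\ge-\varphi(s^k)$. For odd $k$ we have $\varphi(s^kt)\ge-\varphi(s^{k+1})$, because $(s^k+t^k)(s+t)$ is a sum of squares. Together with (3.2), this gives
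$$|\mathcal E_k|\le C(|u_k|+|u_{k+1}|+|u_{k+2}|).\tag{3.3}$$

### 3.2 A weighted sum of squares

Fix $q\ge0$ with $4q+8\le L$. We write $\approx$ and $\lesssim$ for relations that hold up to $O(\Delta_q)$, where
$$\Delta_q=\sum_{h=1}^3\epsilon^h\sum_{2q-h\le k_1+\dots+k_4\le2q+2}|u_{k_1}u_{k_2}u_{k_3}u_{k_4}|.$$

**Lemma 1.** *Let $v$ be a word of two or four letters $x,j$ with paired indices, containing one or two $j$'s. Suppose $k\ge2q$ and $\deg(u^kv)\le4q+8$. Then $\tau(u^kv)$ equals the result of its leading contractions up to $O(\Delta_q)$. If the two index pairs cross, then $\tau(u^kv)\approx0$.*

*Proof.* Remove the $j$'s one at a time, writing any newly created $u$ as $x_\sigma x_\sigma-1$. Each trace always consists of one power of $u$ followed by indexed letters. The total number of indexed letters never exceeds four.

Once no $j$ remains, a trace with two $x$'s is $\tau(u^lx_\mu x_\nu)=\delta_{\mu\nu}(u_l+u_{l+1})$. In a trace with four $x$'s, they form $\rho^2$, $x_\mu\rho x_\mu$ or $\chi$. By (2.3), these reduce to the $u_l$ and $\mathcal E_l$, with one more loop equation in the case of $\chi$. We bound $\mathcal E_l$ by (3.3).

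At most three loop equations were used, so each product has at most four factors. The first one lowers the degree by four, so the subscripts sum to at most $2q+2$. Each $u$ lost from $u^k$ costs a factor $\epsilon$. The subscripts determine the positions of the contractions up to boundedly many choices, so the coefficients are bounded. Hence the $\epsilon$-terms are $O(\Delta_q)$.

If the pairs cross, a leading contraction isolates either an odd trace or $\tau(x_\nu x_\sigma)=m\delta_{\nu\sigma}$. The former vanishes, and the latter supplies a factor $\epsilon$. ∎

For $g=u^k$ as in the lemma, the leading contractions give
$$\begin{gathered}
\tau(gx_\mu j_\mu)\approx\tau(gx_\mu j_\nu x_\nu j_\mu)\approx\tau(g),\qquad \tau(gj_\mu j_\mu)\approx\tfrac12\tau(g(\rho+m)),\\
\tau(gx_\mu x_\nu j_\nu x_\mu)\approx\tau(g\rho),\qquad \tau(gx_\mu\rho j_\mu)\approx m\tau(g),\\
\tau(gj_\mu\rho j_\mu)\approx\tfrac12\tau(g(m\rho+r)),\qquad \tau(gx_\mu j_\nu j_\nu x_\mu)\approx\tfrac12\tau(g(m\rho+\rho^2-\mathcal Lu)).
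\end{gathered}\tag{3.4}$$

For a constant $c$, define
$$A=c+2\rho,\qquad H_{\mu\nu}=Ax_\mu x_\nu-2x_\mu j_\nu-j_\mu x_\nu,\qquad Z_{\mu\nu}=H_{\mu\nu}-H_{\nu\mu}.$$
The polynomial $u^qZ_{\mu\nu}$ has degree at most $L/2$. In
$$\tfrac12Z_{\mu\nu}Z^*_{\mu\nu}=H_{\mu\nu}H^*_{\mu\nu}-H_{\mu\nu}H^*_{\nu\mu},$$
the terms without $j$ form $\frac12AF_{\mu\nu}F_{\mu\nu}^*A$, to which we apply (2.3). The remaining terms of the second product have crossing pairs. Positivity and (3.4) therefore give
$$\tfrac12\tau\big(u^{2q}(A^2+4)\mathcal Lu\big)\lesssim\tau\Big(u^{2q}\big[A^2-4A\rho-2mA+2\rho^2+\tfrac52m\rho+\tfrac12r+4\big]\Big).\tag{3.5}$$

### 3.3 Analytic bounds at $L_{\max}=8$

Take $q=0$ and $c=m$. Counting $m$ as having degree two, all errors have degree at most four, so they are $O(\epsilon(1+r))$. The left side of (3.5) is nonnegative by (3.1). Thus
$$5m^2+3r\le8+C\epsilon(1+r).$$
By (2.5), $\tau(E)\ge0$ implies $m\ge1$. Positivity also gives $r\ge m^2$. It follows that
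$$m-1=O(\epsilon),\qquad r-1=O(\epsilon),\qquad 0\le u_1,u_2\le C\epsilon.\tag{3.6}$$

### 3.4 Analytic bounds at higher cutoffs

**Lemma 2.** *There is an absolute constant $B$ such that, with $\theta^2=B\epsilon$,*
$$|u_k|\le\theta^{\bar k}(k+1)^{-2}\qquad\text{whenever } 2\bar k+4\le L.$$

*Proof.* The cases $k\le2$ follow from (3.6). Let $q\ge1$ and $4q+8\le L$, and assume the claim for $k\le2q$. By (3.6), replacing $m$ and $r$ by 1 in the formulas below costs $O(\Delta_q)$. With $c=1$, (3.5) becomes
$$\tfrac{11}2u_{2q+1}+2u_{2q+2}+\tfrac{13}2\mathcal E_{2q}+6\mathcal E_{2q+1}+2\mathcal E_{2q+2}\lesssim0.\tag{3.7}$$

The term $\mathcal E_{2q}$ has no definite sign. We remove it with the square of $Y_\mu=e_\mu+\frac12[u,x_\mu]$. By (3.4) and (3.2),
$$\tau(u^{2q}E)\approx\tfrac32u_{2q+1},\qquad \tau(u^{2q}[u,x_\mu]e_\mu)\approx\mathcal E_{2q}-u_{2q+1},$$
$$\tau(u^{2q}[u,x_\mu][x_\mu,u])=\varphi(s^{2q}(s-t)^2)\le2\mathcal E_{2q+1}.$$
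Positivity of $\tau(u^{2q}E)$ and of $\tau(u^{2q}Y_\mu Y_\mu^*)$ then yields
$$0\lesssim u_{2q+1},\qquad 0\lesssim\tfrac12u_{2q+1}+\mathcal E_{2q}+\tfrac12\mathcal E_{2q+1}.\tag{3.8}$$
Subtracting $13/2$ times the second expression from (3.7) leaves
$$\tfrac94u_{2q+1}+2u_{2q+2}+\tfrac{11}4\mathcal E_{2q+1}+2\mathcal E_{2q+2}\lesssim0.$$
By (3.2), the last two terms sum to at least $(\frac{11}4-\frac83)\mathcal E_{2q+1}\ge0$. With the first inequality of (3.8), we conclude that
$$|u_{2q+1}|+u_{2q+2}\le C\Delta_q.$$

The terms of $\Delta_q$ containing $u_{2q+1}$ or $u_{2q+2}$ are absorbed on the left. In the others, $\sum\bar k_i$ is even. It is therefore at least $2q$ for $h=1$, and at least $2q-2$ for $h=2,3$. For $\epsilon\le\theta^2\le1$, the induction hypothesis and (2.1) give
$$|u_{2q+1}|+u_{2q+2}\le C\epsilon\,\theta^{2q}(2q+3)^{-2}.$$
This constant depends on neither $q$ nor $B$, so a large $B$ closes the induction. ∎

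### 3.5 Bounds on general diagrams

For the rest of the proof, let $L\ge12$ and $n=\lfloor L/6\rfloor$. For even $p$ with $2\le p\le2n$, put
$$\|x\|_p=\tau(\rho^{p/2})^{1/p},\qquad \|e\|_p=\tau(E^{p/2})^{1/p},\qquad \|u\|_p=u_p^{1/p}.$$
Since $4n+4\le L$, Lemma 2 gives
$$\|u\|_p\le C\sqrt\epsilon,\qquad \|x\|_p\le2.\tag{3.9}$$

**Lemma 3.** *Assign to each nonempty trace of a diagram $G$ an even $p\le2n$ that is at least its number of letters. Then $|G|$ is at most the product of $\|z\|_p$ over all its letters $z$, each taken with the $p$ of its trace.*

The proof is in appendix A. The lemma yields a first bound on $e$, which we sharpen in section 4.3.

**Lemma 4.** $\|e\|_{2n}\le C\epsilon^{1/4}$.

*Proof.* Let $\zeta$ be the maximum of $(p+1)^{2/p}\|e\|_p$ over even $p\le2n$, and choose $p$ attaining it. If $p=2$, then (2.5) and (3.6) give $\zeta^2\le C\epsilon$.

Otherwise, apply (2.5) with $V=E^{p/2-1}$. The left side is $\zeta^p(p+1)^{-2}$. By Lemma 3, the two explicit terms on the right are $O(\sqrt\epsilon\,\zeta^{p-2}p^{-2})$.

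Each $\epsilon$-term has at most $p$ letters, of which $p-3$ or $p-2$ are $e$'s. If one of its traces has $k$ letters, Lemma 3 with exponent $\bar k$ bounds that trace by $C\zeta^{\#e}(k+1)^{-2}$. Summing with (2.1) gives $\zeta^3\le C\sqrt\epsilon\,\zeta+C\epsilon$, and the claim follows. ∎

## 4 Large $D$ expansion

### 4.1 Reduction rules

We expand a diagram into terms $c\,\epsilon^hG$, where $c$ is rational and independent of $D$. To such a term we assign an *order* $o$ and a *height* $P$,
$$o=2h+\#e+\#u,\qquad P=14h+3\,\#e+5\,\#u-\#x.$$
In an $\epsilon$-term, the replacement of the contracted letter lowers $o$ by at most 1 and $P$ by at most 6. The factor $\epsilon$ raises them by 2 and 14. We use three rules.

**Rule $x$.** Substitute $x_\mu=e_\mu+j_\mu$ and contract $j_\mu$. The outcomes are:

| Outcome | Change of $P$ | Change of $o$ |
|---|---|---|
| $x\to e$ | $4$ | $1$ |
| leading, with partner $x$ | $2$ | $0$ |
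| leading, with partner $e\to u$ | $3$ | $0$ |
| $\epsilon$-term | $\ge9$ | $\ge1$ |
| leading, with partner $e\to x_\sigma\otimes x_\sigma$ | $-4$ | $-1$ |

In the last case we continue at once. We make the same substitution for the first $x_\sigma$, and, in the term where it becomes $e_\sigma$, also for the second. These letters lie in different traces, so no leading contraction occurs. All of this counts as one use of the rule.

**Rule $u$.** Use (2.5) in the form
$$\tau(uV)=\tfrac23\tau(EV)-\tfrac16\tau(E)\tau(V)+\epsilon\text{-terms}.$$
The explicit terms raise $P$ and $o$ by 1. The $\epsilon$-terms raise $P$ by at least $14-6-6=2$ and do not lower $o$.

**Rule $e$.** Substitute
$$e_\nu=e_\mu x_\nu e_\mu-\tfrac12\{u,x_\nu\}+j_\mu x_\nu x_\mu+e_\mu x_\nu j_\mu$$
and contract $j_\mu$. The first two terms raise $P$ by 2 and 1. The only nonzero leading contraction contains $\tau(x_\sigma x_\nu)$. It replaces $e_\nu$ by $\epsilon(1+\tau(u))x_\nu$, and we count it as an $\epsilon$-term. The $\epsilon$-terms raise $P$ by at least $14-5-6=3$, and no term lowers $o$.

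In summary, **every rule raises $P$ by at least one and never lowers $o$**. The three rules increase the number of letters in a trace by at most 0, 1 and 2, respectively.

### 4.2 Convergence

If the traces of $G$ have $k_1,k_2,\dots$ letters, let $\omega(G)=\prod_i(k_i+1)^{-2}$. One substitution in a trace of $k$ letters produces boundedly many unsplit terms. It also produces boundedly many terms for each splitting $(k',k'')$ with $|k'+k''-k|\le2$. By (2.1), a rule therefore multiplies $\sum|c|\,\omega$ by at most an absolute constant $C_1$. Set
$$\lambda=\min\left(\tfrac18,\tfrac1{2C_1}\right),\qquad W(c\,\epsilon^hG)=|c|\,\lambda^P\omega(G).$$
Then each rule replaces a term by terms whose total weight $W$ is at most half as large.

Define $\beta$ and $\xi$ by
$$\epsilon=\lambda^{14}\beta^2,\qquad \xi=(2n+1)^{1/n}\max\left(\lambda^{-3}\|e\|_{2n},\ \lambda^{-5}\|u\|_{2n}\right).$$
By (3.9) and Lemma 4, we may choose $D_0$ independently of $n$ so that
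$$\beta\le1,\qquad 4\|x\|_{2n}\le\lambda^{-1},\qquad 4\|e\|_{2n}\le\lambda^3,\qquad 4\|u\|_{2n}\le\lambda^5.\tag{4.1}$$
In particular, $\xi\le1$.

**Lemma 5.** *Each diagram $G$ has a series $S_G=\sum_h s_h\epsilon^h$ with rational coefficients, independent of $D$, $L$ and $\tau$. It satisfies $\sum_h|s_h|\lambda^{14h}\le W(G)$, and $s_h=0$ for $2h<o(G)$. If every trace of $G$ has at most $2n$ letters, then*
$$|G-S_G|\le W(G)\,(\beta^{2n}+\xi^{2n}).\tag{4.2}$$

*Proof.* Apply the following procedure repeatedly to every term.

- If an $x$ is present, use rule $x$.
- Otherwise take a nonempty trace. Use rule $u$ if it contains a $u$, and rule $e$ if it does not.

Choices are made by taking the first eligible trace and letter in a fixed ordering. Define $S_G$ as the sum of all resulting terms with no letters.

Such a term has $P=14h$, so finitely many contribute to each $s_h$. The stated properties of $S_G$ follow because the total weight never increases and the order never decreases.

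To compare with $\tau$, run the same procedure but leave untouched any trace that has $2n$ letters and no $x$. No trace then exceeds $2n$ letters, since rule $e$ acts only on traces of even length. All loop equations used thus have degree at most $6n\le L$.

By Lemma 3, (4.1) and $(k+1)^2\le4^k$, the absolute value of any term is at most its weight. After $i$ rounds, the terms that can still be reduced have total weight at most $2^{-i}W(G)$. Hence $G$ equals the sum of the terms that cannot be reduced. These are of two kinds.

In a term that still has letters, every nonempty trace has exactly $2n$ letters $e,u$. Lemma 3 bounds such a trace by $\xi^{2n}\lambda^{3\#e+5\#u}(2n+1)^{-2}$. These terms contribute at most $W(G)\xi^{2n}$.

The terms without letters are the terms of $S_G$, except for those whose history passes through an $x$-free diagram with a trace of $2n$ letters. The missing terms have order at least $2n$, so they contribute at most $W(G)\beta^{2n}$. ∎

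### 4.3 The remainder

Lemmas 4 and 5 already give an error $(C/D)^{n/2}$. We now double this exponent.

**Lemma 6.** $\xi\le C\sqrt\epsilon$.

*Proof.* We may assume that the maximum defining $\xi$ is attained by $e$, and that $\gamma=\beta/\xi\le1$. Otherwise the claim is immediate. Then
$$T:=\tau(E^n)=\lambda^{6n}(2n+1)^{-2}\xi^{2n}.$$
Every diagram below has $2n-O(1)$ letters $e$ and $O(1)$ other letters. By (2.1), each sum of diagrams produced by a loop equation has total weight $O(\lambda^{6n}n^{-2})$. Provided that no trace exceeds $2n$ letters, Lemma 5 gives two estimates for such diagrams and sums:

- **(a)** Diagrams of order at least $2n-1$ contribute $O(T)$.
- **(b)** Diagrams of order at least $2n-3$, multiplied by a further factor $O(\epsilon)$, contribute $O(\gamma^2T)$.

If a diagram has an $x$ whose partner is in another trace, we may add one to its order in these estimates. Indeed, one substitution $x=e+j$ then raises the order of every term.

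*Step 1: reduction to a square.* Let $w=E^{n-2}$, and write $w=b^*b$, where $b$ consists of the last $n-2$ letters of $w$. Put
$$Q=\tau(wuEu),\qquad R=\tau\big(w(Ke_\nu)(Ke_\nu)\big).$$
Lemma 3 gives $Q\le T\|u\|_{2n}^2/\|e\|_{2n}^2\le C\gamma^2T$. Equation (2.5) with $V=E^{n-1}$ and with $V=uwu$, together with (b), gives
$$T=\tfrac32\tau(wuE)+O(\gamma^2T),\qquad \tau(wu^3)=\tfrac23Q+O(\gamma^2T)=O(\gamma^2T).$$

In the last letter of $\tau(wuE)$, substitute $e_\nu=Ke_\nu+Kj_\nu$. The $\epsilon$-terms of $\tau(wue_\nu Kj_\nu)$ have at most $2n$ letters per trace and fall under (b). Its leading contraction gives $\frac14\tau(wu^3)$, plus terms in which a trace containing $wu$ is multiplied by $u_1$, $u_2$ or $\tau(x_\mu x_\sigma)$. These also fall under (b).

For the $Ke_\nu$ term, apply Cauchy-Schwarz to $bue_\nu$ and $b\,Ke_\nu$, both of degree $3n-1$. We obtain
$$T\le\tfrac32\sqrt{QR}+C\gamma^2T.\tag{4.3}$$

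*Step 2: $R=O(T)$.* Write
$$R=\tau\big(w(Ke_\nu)e_\nu\big)-\tau\big(w(Ke_\nu)(Kj_\nu)\big).$$
In the first trace, the part containing $\{u,e_\nu\}$ falls under (a). In the part containing $x_\mu e_\nu x_\mu$, substitute $e_\mu+j_\mu$ for one $x_\mu$. The $e_\mu$ term falls under (a) and the $\epsilon$-terms under (b). The leading contraction vanishes because $\tau(e_\nu)=0$.

In the second trace, the leading contraction produces three factors $\hat K$. If all three supply a $u$, (a) applies. If one or three supply a pair of $x$'s, the term vanishes by parity. If two do, the shorter trace is proportional to a Kronecker delta, and (b) applies.

For the $\epsilon$-terms of the second trace, $w(Ke_\nu)$ has order at least $2n-3$, and the contraction removes at most one unit. The factor $Kj_\nu$ restores this unit in one of three ways: it contains a $u$, or its two $x$'s end up in different traces, or one of these $x$'s is the contracted letter and nothing is lost. So (b) applies whenever the traces have at most $2n$ letters.

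It remains to check this length condition. For $x_\sigma j_\nu x_\sigma$, at most $2n+2$ letters remain. If an $x_\sigma$ is contracted, at most $2n$ remain. Otherwise each trace contains an $x_\sigma$, hence at least two letters by parity, and the condition holds.

For $\{u,j_\nu\}$, at most $2n+1$ letters remain. The condition can fail only if $n\ge3$ and $j_\nu$ contracts with the adjacent first letter of $w$, leaving one trace empty. Keeping $Ke_\nu$ whole, these terms have the form
$$\epsilon\,\tau\big(b(Ke_\nu)\cdot uxx\,b'\big),$$
where $b'$ consists of $n-3$ letters $e$. By Cauchy-Schwarz they are at most $\epsilon\sqrt{RG'}$, where $G'$ has $2n$ letters and order $2n-4$. Lemma 5 gives $\epsilon^2G'=O(T)$.

Altogether $R\le CT+C\sqrt{RT}$, so $R\le CT$. Now (4.3) gives $T\le C\gamma T$. Therefore $\xi\le C\beta\le C\sqrt\epsilon$. ∎

### 4.4 Proof of the theorem

A singlet moment of length $\ell\le2n$ is a diagram with $W(G)\le\lambda^{-\ell}\le\lambda^{-2n}$. Lemmas 5 and 6 give
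$$|G-S_G|\le(C\epsilon)^n,$$
and $S_G$ converges for $|\epsilon|\le\lambda^{14}$. The same holds for the diagrams $u_1$ and $u_2$. Inserting their series into $m=1+u_1$, $r=1+2u_1+u_2$ and (2.4) defines $f_2$ and $f_4$, and proves (1.1) for $L\ge12$. For $L=8,10$, the exponent in (1.1) is 1, and the claim follows from (3.6).

To find the first coefficients, we drop terms of order at least three, whose series begin at $\epsilon^2$. In rule $u$ for $u_2$, the surviving term comes from contracting $j_\mu$ with $u$ in $\tau(j_\mu x_\mu u)$. Thus
$$u_2=\tfrac23\epsilon+O(\epsilon^2).$$
In rule $e$ for $\tau(E)$, the term $-\frac12\{u,x_\nu\}$ contributes $\frac12u_2$ after rule $x$. The term $j_\mu x_\nu x_\mu$ contributes $\epsilon\,\tau(x_\nu\rho x_\nu)=\epsilon+O(\epsilon^2)$. Hence
$$\tau(E)=\tfrac43\epsilon+O(\epsilon^2),\qquad u_1=\tfrac12\big(\tau(E)+\epsilon m\big)=\tfrac76\epsilon+O(\epsilon^2),\qquad r=1+3\epsilon+O(\epsilon^2).$$
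Equation (2.4) gives the coefficients $7/6$ and $5/2$, in agreement with the saddle point calculations of [5,9]. ∎

## 5 Discussion

In section 3, two sums of squares confined the radial variable $\rho$, with constants independent of the cutoff. In section 4, this confinement allowed us to iterate the loop equations up to the cutoff and bound the remainder.

Letting $L_{\max}\to\infty$ at fixed $D\ge D_0$, every singlet moment of a solution of the full bootstrap equals the sum of its $1/D$ series. There are thus no corrections nonperturbative in $1/D$ in the planar limit. Lemma 2 also places the spectrum of $\sum_\mu X_\mu^2$ within $O(1)$ of $\sqrt{D/2}$, which is the scale of the eigenvalue density proposed in [9].

Several questions remain open.

- **The threshold $D_0$.** Our constants are wasteful and would give a $D_0$ far above the values of physical interest. Reaching $D=10$ or $D=3$ needs sharper estimates.
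- **The exponent.** The numerical islands of [9] indicate that relative size $1/D$ is correct at $L_{\max}=8,10$. We do not know whether $\lfloor L_{\max}/6\rfloor$ is optimal at large cutoff. Lemma 2 reaches the power $D^{-k}$ already at $L_{\max}=4k+4$, which suggests room for improvement.
- **Other models.** It would be interesting to adapt the argument to bosonic matrix quantum mechanics with many matrices.

## A A Hölder inequality for truncated moments

We prove Lemma 3. The method is the repeated reflection used for chessboard estimates [12], and Buchholz proved a similar inequality for pairings of operators [13]. We give the argument to show that it stays within the cutoff.

**One trace.** Pad the word to exactly $p$ letters with the identity. Divide each of $x,e,u$ by an arbitrary number larger than its $p$-norm. Let $M$ be the largest absolute value among the finitely many one-trace diagrams with $p$ such letters. It suffices to show $M\le1$.

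Cut a maximizing diagram into two halves $a_I,b_I$ of $p/2$ letters, where $I$ denotes the averaged indices joining them. Both halves have degree at most $3p/2\le L/2$, so
$$M^2=|\tau(a_Ib_I)|^2\le\tau(a_Ia_I^*)\,\tau(b_I^*b_I).$$
Both factors on the right belong to the same family. Hence reflecting any half of a maximizer gives another maximizer.

Choose any letter $z$. Of the two halves that have $z$ at an end, at least one does not contain a partner of $z$. Reflecting this half produces a block $zz$, with the two indices paired if $z$ has an index.

A run of such blocks with at most $p/2$ letters can be placed at the end of a half, and reflection doubles its length. Once the run has at least $p/2$ letters, reflect a half that lies inside it and starts at a block boundary. The result is $\tau((zz)^{p/2})$, which is at most 1 by our normalization. Thus $M\le1$.

**Several traces.** Regard each padded trace as a tensor in the indices that it shares with other traces. Cutting it in half gives $t_{JJ'}=\tau(a_{IJ}b_{IJ'})$, with only $I$ averaged. For fixed $J,J'$,
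$$|t_{JJ'}|^2\le\tau(a_{IJ}a_{IJ}^*)\,\tau(b_{IJ'}^*b_{IJ'}).$$
Averaging over $J,J'$ gives a product of two one-trace diagrams. The root mean square of the entries of $t$ is therefore at most the product of the $p$-norms of its letters.

Finally, when two tensors are contracted by averaging over their common indices, Cauchy-Schwarz bounds the root mean square of the result by the product of theirs. Contracting the traces one at a time proves the lemma. ∎
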